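\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\HH}{{\mathscr H}}

\title[Prescribing periods by means of long loops]{Prescribing periods on an open Riemann surface \\ by means of long loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30F30. Secondary 32E30, 32Q56, 53A10.}

\keywords{Riemann surface, de Rham cohomology, period, Oka manifold, Serre fibration, Mergelyan approximation}


\begin{document}

\begin{abstract}
Alarc\'on and L\'arusson proved that, for nondegenerate holomorphic maps $g$ from an open Riemann surface to a suitable Oka manifold in $\C^n$, the periods of $g\theta$ can be prescribed in families. Here $\theta$ is a fixed nonzero holomorphic $1$-form. We give a short proof of their theorem in full generality, without convex integration. One application of the Oka principle reduces the problem to finding a family of scalar functions. We find it using the fact that along a very long loop, a small perturbation can change a period by any desired amount, and does so almost linearly.
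\end{abstract}

\maketitle

\noindent
The periods of holomorphic $1$-forms on a connected open Riemann surface $X$ are subject to no constraints, as Behnke and Stein showed \cite{BS}. This remains so when the zeros of the form are specified. Gunning and Narasimhan found an exact form without zeros \cite{GN}, and Kusunoki and Sainouchi found a form with any given periods and any given divisor \cite{KS}. A vector-valued version of the problem arises in minimal surface theory, where the form must take its values in the punctured null quadric. Alarc\'on and Forstneri\v c treated it by Oka theory \cite{AF}, and Forstneri\v c and L\'arusson established the corresponding parametric h-principles \cite{FL}. In 2017, Alarc\'on and L\'arusson brought the two lines of work together in one theorem \cite[Theorem 1]{AL}. The purpose of this note is to give a simpler proof of it.

The setting is as follows. Fix a holomorphic $1$-form $\theta\not\equiv 0$ on $X$ and a domain $Y$ in the smooth locus of an analytic subvariety of $\C^n$, $n\geq 1$. A holomorphic map $g:X\to Y$ is \emph{nondegenerate} if the subspaces $T_{g(x)}Y\subset\C^n$, $x\in X$, together span $\C^n$. Such maps form a space $\O_*(X,Y)$ with the compact-open topology. By $H^1(X,\C^n)$ we mean the topological quotient of the space of $\C^n$-valued holomorphic $1$-forms on $X$ by the exact ones. A class is determined by its periods, and each period is a continuous function of the class. Define
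\[ \pi:\O_*(X,Y)\to H^1(X,\C^n), \qquad \pi(g)=[g\theta]. \]

\begin{theorem}[Alarc\'on and L\'arusson] \label{thm:main}
With $X$, $\theta$, and $Y$ as above, suppose that $Y$ is Oka and has convex hull $\C^n$. Let $Q\subset P\subset\R^m$ be compact, and let $f:P\to\O_*(X,Y)$ and $\phi:P\to H^1(X,\C^n)$ be continuous, with $\pi\circ f=\phi$ on $Q$. Then there is a homotopy $f^t:P\to\O_*(X,Y)$, $t\in[0,1]$, fixed on $Q$, such that $f^0=f$ and $\pi\circ f^1=\phi$ on all of $P$.
\end{theorem}

The proof occupies the last part of the note. First we record the principal consequence of the theorem, derived as in \cite{AL}. The applications to the results of \cite{KS} and \cite{FL} may be found there.

\begin{corollary} \label{cor:main}
For $X$, $\theta$, and $Y$ as in Theorem \ref{thm:main}, the map $\pi$ is a Serre fibration.
\end{corollary}

\begin{proof}
Take $P=[0,1]^{k+1}$ and $Q=[0,1]^k\times\{0\}$. Given $\phi:P\to H^1(X,\C^n)$ and a lifting of $\phi\vert_Q$, let $f$ be that lifting composed with the projection $P\to Q$. Then $f^1$ lifts $\phi$ and extends the given lifting.
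\end{proof}

\begin{remark}
Our proof never uses the hypothesis on the convex hull. This is as it should be. If the hypothesis fails, then some nonzero linear form has real part bounded above on the Oka manifold $Y$. By Liouville's theorem the form is constant on $Y$, so there are no nondegenerate maps.
\end{remark}

Let us compare our argument with the earlier ones. The proof in \cite{AL}, modelled on \cite{FL}, extends a homotopy of $Y$-valued maps over larger and larger domains, with separate noncritical and critical cases. At every stage it builds a period-dominating spray, approximates the spray by the parametric Oka principle, and restores the periods by the implicit function theorem. Each new loop calls, in addition, for a parametric form of Gromov's convex integration lemma, a second spray, and approximation of families of $Y$-valued maps on a domain with an arc attached. Further estimates keep the limit inside $Y$ and nondegenerate. The same inductive scheme is used for the related problem of prescribing periods by scalar multipliers in \cite{AFL} and \cite[Section 2]{AL2}, where the periods depend linearly on the multiplier.

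We apply the Oka principle only once, to extend $f$ to a family of holomorphic maps $F(p,\cdot,\cdot):X\times\C\to Y$, and then deform $f(p)$ through the maps $x\mapsto F(p,x,th(x))$. The homotopy and the constraint of lying in $Y$ are then automatic, and so is nondegeneracy if the function $h$ vanishes on a certain set. Convex integration is replaced by the following observation. A loop can be made as long as we please inside a tiny disc. It then carries a uniformly small function $b$ for which $b\theta$ is a probability measure concentrated in the disc, and the effect on the period of adding a multiple of $b$ to $h$ can be read off from one derivative of $F$. This solves the problem approximately. A single contraction then makes all the periods exact at once.

Several ingredients are borrowed. The substitution $F(p,x,h(x))$ generalises the multiplier $e^h$ of \cite{GN} and \cite{KS}. Entire sprays over a given map go back to Gromov \cite{Gromov}, and obtaining them from the Oka principle is a standard device. Varying a period near finitely many points whose tangent directions span $\C^n$ is the idea behind period domination in \cite[Lemma 5.1]{AF}. Wiggling a submanifold to gain length is familiar from the holonomic approximation theorem of Eliashberg and Mishachev \cite{EM}, though we know of no earlier use of it in the present problem. None of these results is needed below.

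Apart from textbook material (elementary Morse theory, Cartan's Theorem A, and the Weierstrass theorem on $X$), we rely on two approximation theorems. A \emph{hole} of a compact set $K\subset X$ is a relatively compact component of $X\setminus K$.

\smallskip\noindent
\emph{The parametric Oka principle} \cite[Theorem 1.1]{Forstneric}. Let $Y$ be an Oka manifold, $Z$ a Stein manifold, $Z'\subset Z$ a closed subvariety, $L\subset Z$ an $\O(Z)$-convex compact set, and $P\subset\R^m$ a compact set. Let $G:P\times Z\to Y$ be continuous, with $G(p,\cdot)$ holomorphic on $Z'$ and on a neighbourhood of $L$ independent of $p$. Then $G$ can be approximated uniformly on $P\times L$ by continuous maps $F:P\times Z\to Y$ such that $F=G$ on $P\times Z'$ and each $F(p,\cdot)$ is holomorphic on $Z$.

\smallskip\noindent
\emph{The Bishop--Mergelyan theorem} (\cite{Bishop}; see \cite[Theorem 5]{FFW}). If a compact set $K\subset X$ has no holes, then every continuous function $K\to\C$ that is holomorphic in the interior of $K$ is a uniform limit on $K$ of functions in $\O(X)$.

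\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $f_p=f(p)$. We begin with a standard choice of loops. There are compact sets $K_k$ and smooth embedded oriented loops $C_k$ in $X$, indexed by a finite or infinite initial segment $J$ of $\{1,2,\ldots\}$, with the following properties.
\begin{itemize}
\item[(i)] The loops $C_k$ generate $H_1(X,\Z)$.
\item[(ii)] $K_j\cup C_j\subset K_k$ for $j<k$. If $J$ is infinite, then every compact subset of $X$ lies in some $K_k$.
\item[(iii)] $C_k\setminus K_k$ is a nonempty open arc, and $K_k\cup C_k$ has no holes.
\end{itemize}
Indeed, take a strongly subharmonic Morse exhaustion $\rho$ of $X$ with distinct critical values. It has no local maxima, so the first homology of its sublevel sets changes only at those saddle points whose descending arc has both ends on the same component. Let $K_k$ be a sublevel set just below the $k$th such saddle, and form $C_k$ by closing up the arc inside $K_k$. Only the absence of holes needs comment. By the maximum principle, the boundary of a hole cannot lie in $K_k$, so the hole borders one whole side of the arc. But near the saddle, on either side of the arc, $\rho$ exceeds its maximum on $K_k\cup C_k$. This contradicts the maximum principle.

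If $J$ is empty, then $H^1(X,\C^n)=0$ and there is nothing to prove, so assume that $1\in J$.

\medskip
\noindent{\em Step 1: Reduction to scalar functions.}
We claim that there is a continuous map $F:P\times X\times\C\to Y$, holomorphic in $(x,w)\in X\times\C$, such that for every $p\in P$, we have $F(p,\cdot,0)=f_p$ and the vectors
\[ v_p(x)=\partial_w F(p,x,0)\in T_{f_p(x)}Y, \qquad x\in X, \]
span $\C^n$.

By Cartan's Theorem A on the subvariety containing $Y$, every tangent vector to $Y$ extends to a holomorphic vector field on $Y$. Spanning $\C^n$ is an open condition. Hence nondegeneracy and the compactness of $P$ give points $x_1,\ldots,x_N\in X$ and holomorphic vector fields $V_1,\ldots,V_N$ on $Y$ such that for each $p$, the vectors $V_i(f_p(x_i))$ span $\C^n$. After moving the points slightly, we may assume that they are distinct. Take small closed discs $D_i$ about them, and continuous functions $\eta_i:X\to[0,1]$ with mutually disjoint compact supports, such that $\eta_i=1$ near $D_i$. Let $\Phi^i$ be the local flow of $V_i$ in complex time, and let $R$ be the radial retraction of $\C$ onto $\{|w|\leq 2r\}$. For small $r>0$, the formula
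\[ G(p,x,w)=\begin{cases} \Phi^i_{\eta_i(x)R(w)}(f_p(x)) & \text{if } x\in\operatorname{supp}\eta_i, \\ f_p(x) & \text{if } x\notin\bigcup_i\operatorname{supp}\eta_i \end{cases} \]
defines a continuous map $P\times X\times\C\to Y$. It equals $f_p$ on $Z'=X\times\{0\}$ and is holomorphic on a fixed neighbourhood of the $\O(X\times\C)$-convex set $L=\bigcup_i D_i\times\{|w|\leq r\}$. Also, $\partial_wG(p,x_i,0)=V_i(f_p(x_i))$. By the Cauchy estimates, any sufficiently close approximation $F$ given by the Oka principle is as claimed.

By the identity theorem, the values of $v_p$ on the arc $C_k\setminus K_k$ already span $\C^n$. As $P$ is compact, there is a finite set $S_k\subset C_k\setminus K_k$ such that
\begin{equation} \label{eq:span}
\operatorname{span}\{v_p(s): s\in S_k\}=\C^n \quad\text{for all } p\in P.
\end{equation}
By (ii), $S=\bigcup_k S_k$ is closed and discrete, so it is the zero set of some $\sigma\in\O(X)$.

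\medskip
\noindent{\em Step 2: Approximate periods.}
To leave room for a final correction, we let the target periods vary. Let $U$ be the set of sequences $u=(u_k)_{k\in J}$ in $\C^n$ with $\|u\|=\sup_k|u_k|\leq 1$. We give $U$ the product topology, so it is compact. Call a map on $U$ holomorphic if it is holomorphic along every affine disc $\lambda\mapsto u+\lambda u'$ in $U$.

Let $\HH$ be the vector space of continuous functions $h:P\times U\times X\to\C$ that are holomorphic in $u$ and in $x$, and vanish on $P\times U\times S$ and on $Q\times\{0\}\times X$. It is closed under uniform convergence on compact sets. For $h\in\HH$ and $k\in J$, define the error
\[ E_k(h)(p,u)=u_k+\int_{C_k}\phi(p)-\int_{C_k}F\big(p,x,h(p,u,x)\big)\,\theta. \]
The map $E_k(h):P\times U\to\C^n$ is continuous, and holomorphic in $u$. It vanishes on $Q\times\{0\}$ because $\pi\circ f=\phi$ on $Q$.

\begin{lemma} \label{lem:long}
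For every $h\in\HH$, $k\in J$, and $\epsilon>0$, there is $g\in\HH$ such that $|g|<\epsilon$ on $P\times U\times K_k$ and $|E_k(h+g)|<\epsilon$ on $P\times U$.
\end{lemma}

\begin{proof}
By \eqref{eq:span}, the matrix $M_p$ with columns $v_p(s)$, $s\in S_k$, has the right inverse $M_p^*(M_pM_p^*)^{-1}$, which is continuous in $p$ and independent of $u$. Applying it to $E_k(h)$, we get
\begin{equation} \label{eq:c}
E_k(h)(p,u)=\sum_{s\in S_k}c_s(p,u)\,v_p(s),
\end{equation}
where the functions $c_s$ are continuous, holomorphic in $u$, and zero on $Q\times\{0\}$.

Fix a metric on $X$ and let $\delta>0$. Within distance $\delta$ of each $s\in S_k$, choose a disc $\Delta_s$ centred on $C_k$, so that these discs are mutually disjoint and avoid $K_k$ and the zeros of $\sigma\theta$. By an isotopy of $X$ supported in the discs, move $C_k$ to a smooth loop $C$ that contains, in each $\Delta_s$, an arc of $|\theta|$-length $2/\delta$. (In smooth coordinates in which $C_k$ is the axis $\xi_2=0$, use the diffeomorphism $\xi\mapsto(\xi_1,\xi_2+\psi(\xi)\sin\nu\xi_1)$, where $\psi$ is a bump function with $|\partial\psi/\partial\xi_2|<1$, and $\nu$ is large.) The isotopy fixes $K_k$, so by (iii), $K_k\cup C$ has no holes.

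Parametrise the arc in $\Delta_s$, in the direction of $C$, by $\gamma_s:[0,2/\delta]\to C$ with $|\theta(\gamma_s')|=1$. Let $\chi$ be the tent function of height $\delta$ on $[0,2/\delta]$; its integral is $1$. Define a continuous function $b_s$ on $K_k\cup C$ by
\[ b_s(\gamma_s(t))=\frac{\chi(t)}{\theta(\gamma_s'(t))} \]
on the arc and by $b_s=0$ elsewhere. Then $|b_s|\leq\delta$, and $b_s\theta=\chi(t)\,dt$ is a probability measure on the arc. Put $b=\sum_s c_sb_s$. Since the arcs are disjoint, the fundamental theorem of calculus gives
\begin{multline*}
\int_C\big(F(p,x,h+b)-F(p,x,h)\big)\,\theta \\
=\sum_{s\in S_k}c_s\int_C\Big(\int_0^1\partial_wF(p,x,h+\tau c_sb_s)\,d\tau\Big)\,b_s\theta.
\end{multline*}
The double integral is an average of values of $\partial_wF(p,\cdot,\cdot)$ at points $(x,h+\tau c_sb_s)$ with $x\in\Delta_s$. As $\delta\to0$, these points tend to $(s,0)$, uniformly on the compact space $P\times U$, because $h(p,u,s)=0$ and $c_s$ is bounded. So the average tends uniformly to $v_p(s)$. By \eqref{eq:c}, we can fix $\delta$, and with it $C$, so that
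\begin{equation} \label{eq:close}
\Big|E_k(h)-\int_C\big(F(p,x,h+b)-F(p,x,h)\big)\,\theta\Big|<\epsilon \quad\text{on } P\times U.
\end{equation}

The function $b_s/\sigma$, taken to be zero off its arc, is continuous on $K_k\cup C$. It vanishes on $K_k$, which contains the interior of $K_k\cup C$. Approximating it by the Bishop--Mergelyan theorem and multiplying by $\sigma$, we obtain $a_s\in\O(X)$, vanishing on $S$ and as close to $b_s$ on $K_k\cup C$ as we wish. Then $g=\sum_s c_sa_s$ lies in $\HH$. If the approximations are close enough, then $|g|<\epsilon$ on $P\times U\times K_k$, and \eqref{eq:close} holds with $g$ in place of $b$. The integrand is now a holomorphic form on $X$, so we may replace $C$ by the homotopic loop $C_k$. The inequality then reads $|E_k(h+g)|<\epsilon$.
\end{proof}

Starting with $h_0=0$, we construct $h_k=h_{k-1}+g_k\in\HH$, $k\in J$, such that $|E_j(h_k)|<1/4$ on $P\times U$ for all $j\leq k$. To obtain $g_k$, apply Lemma \ref{lem:long} to $h_{k-1}$ and $k$ with $\epsilon<4^{-k}$. The inequalities for $j<k$ persist if $\epsilon$ is small enough, since $C_j\subset K_k$ and $P\times U$ is compact. By (ii), the sum $h=\sum_k g_k$ converges uniformly on compact sets. Thus $h\in\HH$ and
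\begin{equation} \label{eq:quarter}
|E_k(h)|\leq 1/4 \quad\text{on } P\times U \text{ for all } k\in J.
\end{equation}

\medskip
\noindent{\em Step 3: Exact periods.}
Set $T_p(u)=\big(E_k(h)(p,u)\big)_{k\in J}$. By \eqref{eq:quarter}, $T_p$ maps $U$ into the ball $B=\{\|u\|\leq 1/4\}$, which is complete in the norm $\|\cdot\|$. Let $u,u'\in B$ be distinct, and put $d=\|u'-u\|\leq 1/2$. Each $\C^n$-valued component of
\[ \lambda\mapsto T_p\big(u+\lambda(u'-u)/d\big)-T_p(u), \qquad |\lambda|<3/4, \]
is holomorphic, bounded by $1/2$, and zero at the origin. The Schwarz lemma at $\lambda=d$ gives
\[ \|T_p(u')-T_p(u)\|\leq\tfrac23\|u'-u\|. \]
Hence the iterates $T_p^i(0)$ converge in norm, uniformly in $p$, to a fixed point $u(p)$ of $T_p$. Since $(p,u)\mapsto T_p(u)$ is continuous for the product topology, each iterate is a continuous map $P\to U$, and therefore so is $p\mapsto u(p)$. For $p\in Q$, we have $T_p(0)=0$, so $u(p)=0$.

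Now define a homotopy of holomorphic maps $X\to Y$ by
\[ f^t(p)(x)=F\big(p,x,t\,h(p,u(p),x)\big), \qquad t\in[0,1]. \]
It starts at $f$, and it is fixed on $Q$ because $h$ vanishes on $Q\times\{0\}\times X$. Each $f^t(p)$ agrees with $f_p$ on $S_1$, so it is nondegenerate by \eqref{eq:span}. Finally, the equation $T_p(u(p))=u(p)$ says precisely that
\[ \int_{C_k}f^1(p)\,\theta=\int_{C_k}\phi(p) \quad\text{for all } k\in J. \]
By (i), $\pi\circ f^1=\phi$ on $P$.
\end{proof}

\end{document}
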